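# CONFINEMENT AT ALL TEMPERATURES AND A PRODUCT RULE FOR GAUGE FLUCTUATIONS IN SPIN-CHARGE SEPARATED SUPERCONDUCTORS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove upper and lower bounds on the string tension of the two-component Abelian Higgs model for spin-charge separated superconductivity in two dimensions. Spinons and holons are linearly confined at every temperature, so gauge fluctuations never freeze out completely. At weak coupling these fluctuations are suppressed by a power of the statistical penetration length. We determine the exponent at all temperatures, with an explicit error that vanishes when vortices are dilute. It is the sum of the spinon and holon exponents, and it has no singularity at the superconducting transition. The permeabilities of the two species therefore multiply, contrary to the additive rule proposed previously.

PACS Indices: 74.20.De, 74.20.Mn, 11.15.Ha, 05.50.+q

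---

Gauge theories of the doped Mott insulator split the electron into a spinon ($f$) and a holon ($b$), which interact through a statistical gauge field.$^{1,2}$ When both species pair, the phase fluctuations in a plane are described by the two-component Abelian Higgs (AH$^2$) model.$^3$ Rodriguez and Lederer$^4$ measured the gauge fluctuations of this model by a permeability $\mu_{\rm st}$, read off from the area term of the Wilson loop. Let $T_f$ and $T_b$ be the Kosterlitz-Thouless temperatures of the separate species, and let $\lambda$ be the statistical penetration length. They argued that $\mu_{\rm st}$ vanishes below the superconducting transition at $T_c=(T_f^{-1}+T_b^{-1})^{-1}$. They also argued that it jumps there to a value of order $\lambda^{-2(\beta_c-1)}$, with $\beta_c=(T_f+T_b)/T_c$, and that the two species contribute additively to $\mu_{\rm st}^{-1}$.

Other work gives reason to doubt this picture. Vortices confine fractional charges in the one-component model,$^5$ and area laws for center charges in two dimensions have long been known rigorously.$^6$ With two components, a vortex that winds in both phases has finite energy,$^7$ and it gains entropy by splitting into its constituents.$^8$ Recent simulations of a two-scalar model detect such composite vortices, but leave the string tension to future work.$^9$ We know of no controlled calculation of its dependence on $\lambda$.

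In this paper we first show that $\mu_{\rm st}>0$ at all temperatures. We then obtain the main result, a pair of bounds that fix the power of $\lambda$ in $\mu_{\rm st}$ throughout the phase diagram when vortices are dilute. Both bounds are non-perturbative and apply to the full vortex ensemble.

*The Two-component Model.* We use the roughening (Villain) form of the AH$^2$ model, Eq. (16) of Ref. 4, and allow in addition a vortex core energy $E_i\ge0$ for each species $i=f,b$. Let $J_i$ be the phase stiffness and $\beta_i=J_i/k_BT$. Let $m=qg$ be the product of the condensate charge and the gauge coupling. A test charge $p$ enters through $\theta=p/q$, and we take $0<|\theta|\le\frac12$. A single spinon or holon has $\theta=\frac12$.

Real heights $h_i$ and integer heights $n_i$ live on the dual square lattice and vanish outside a box $\Lambda$. For a loop enclosing a square $A$, put

$$Q=\sum_{i=f,b}\Big[\beta_i^{-1}\|\nabla h_i\|^2+s_i^{-1}\|h_i-n_i\|^2\Big]+m^2\|h_f+h_b+\theta 1_A\|^2 ,\tag{1}$$

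where $\|\cdot\|^2$ is the sum of squares over sites or bonds, and $2\pi^2s_i=E_i/k_BT$. Poisson summation over $n_i$ gives the Coulomb gas of Ref. 4, with the extra energy $E_iv^2$ for a vortex of strength $v$. For $E_i=0$ we set $h_i=n_i$, which is exactly the model of Ref. 4. The Wilson loop, the string tension and the permeability are

$$W=\frac{Z(\theta)}{Z(0)},\qquad Z(\theta)=\sum_n\int{\cal D}h\,e^{-Q/2},\qquad \sigma=-\lim\frac{\ln W}{|A|},\qquad \mu_{\rm st}=\frac{2\sigma}{m^2\theta^2}.\tag{2}$$

Here $\Lambda$ tends to infinity before $A$. Our bounds hold for both the upper and the lower limits. They are uniform in $\theta$, so they cover the limit $\theta\to0$ used in Ref. 4.

As in that work, $\lambda^{-2}=m^2(\beta_f+\beta_b)$ and $k_BT_i=\frac\pi2J_i$. With $y_+=\max(y,0)$, define

$$x_i=\pi\beta_i=2T_i/T,\qquad \kappa_i=(x_i-2)_+ .\tag{3}$$

We prove two statements. First, for every $T>0$, every gauge coupling and all $E_i\ge0$, there is a $c>0$ such that

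$$\sigma\ge c\,\theta^2 .\tag{4}$$

Second, as $\lambda\to\infty$ at fixed $T$, $J_i$ and $E_i$,

$$\boxed{\;\lambda^{-\kappa_f-\kappa_b-o(1)}\le\mu_{\rm st}\le\lambda^{-\kappa_f-\kappa_b+C\varepsilon+o(1)},\qquad \varepsilon=\sum_{i:\,T_i>T}\frac{k_BT}{E_i+k_BT_i}\;}\tag{5}$$

Throughout, $C$ denotes an absolute constant that may change from line to line. The terms $O(1)$ and $o(1)$ may depend on $T$, $J_i$ and $E_i$. The error $\varepsilon$ tends to zero at every temperature as the core energies grow. It also tends to zero as $T\to0$ without any core energy.

Distances are measured in the maximum norm, and $B(u,\ell)$ is the square of radius $\ell$ about $u$. We use standard estimates for lattice Green's functions, capacities and harmonic functions,$^{10}$ and state each where it is needed.

*Comparison of Height Models.* By a *system* we mean finitely many real variables $h$ and integer variables $n$, together with a quadratic form $Q(h,n,\theta)\ge0$ that is positive definite at $\theta=0$. Linear constraints are imposed by eliminating variables. Each system has a ratio $W$ as in (2) and averages $\langle\cdot\rangle_\theta$.

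We need three properties. The first uses the duplicate variables of Ginibre and of Messager, Miracle-Solé and Pfister.$^{11}$ The second is a form of the lattice Gaussian monotonicity of Regev and Stephens-Davidowitz.$^{12}$ The third is in the spirit of Wells' inequality, which compares uniform and diluted models.$^{13}$

(A) *For every linear function $t$ of $(h,n,\theta)$, we have $\langle\cos t\rangle_0\ge0$ and $\langle\cos t\rangle_\theta\le\langle\cos t\rangle_0$.*

The first inequality follows from Poisson summation. For the second, integrate out $h$. This multiplies both sides by the same positive factor. It leaves a weight $e^{-D(y)/2}$, where $D$ is a positive definite form and $y=n+\theta d$ for a fixed vector $d$.

It thus suffices to compare $\cos k\cdot y$ on $y\in\mathbb Z^N$ with $\cos(k\cdot y'-\gamma)$ on $y'\in\mathbb Z^N+\theta d$, for arbitrary $k$ and $\gamma$. Set $u=(y'+y)/2$ and $w=(y'-y)/2$. The pairs $(y,y')$ correspond one-to-one to pairs $(u,w)$ lying in a common coset $\Gamma$ of $\mathbb Z^N$ with $2\Gamma\subset\mathbb Z^N+\theta d$. Hence

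$$\sum_{y,y'}e^{-[D(y)+D(y')]/2}\big[\cos k\cdot y-\cos(k\cdot y'-\gamma)\big]=2\sum_\Gamma\Big[\sum_{u\in\Gamma}e^{-D(u)}\sin\big(k\cdot u-\tfrac\gamma2\big)\Big]^2\ge0 ,\tag{6}$$

which proves (A).

(B) *Suppose that for every real $\theta$, each configuration $(h',n')$ of a primed system can be assigned a configuration $(h,n)$ of an unprimed system. Suppose that $n$ is an additive function of $n'$ alone, and that $Q\le Q'+b\theta^2$. Then*

$$W\ge e^{-b\theta^2/2}\,W'.\tag{7}$$

We then say that we *pass to* the primed system at *cost* $b$.

To prove (7), integrate out the real variables, which replaces each form by its minimum over them. By (A), $W$ cannot increase when the weight is multiplied by a non-negative superposition of functions $\cos t$. The indicator of a subgroup of $\mathbb Z^N$ is such a superposition, and so is $e^{-t^2}$. We may therefore restrict $n$ to the image of the map $n'\mapsto n$. If this map has a kernel, we adjoin the kernel variables $n''$ with energy $\eta|n''|^2$, which leaves $W$ unchanged. We may then raise the form to $Q'+b\theta^2+\eta|n''|^2$, because the difference is a sum of squares. Letting $\eta\to0$ gives (7).

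In particular $W\le1$, and $W$ increases with $\Lambda$.

A *pin* is an integer variable $n$ that enters $Q$ only through a term $(n-t)^2/s$, where $t$ is linear in the other variables and $\theta$. Its *activity* is $a=e^{-2\pi^2s}$.

(C) *Let $W_{\rm del}$ be the ratio with a given pin deleted, and let $W_{\rm kept}$ be the ratio with its activity raised to $\max(a,\frac12)$. If $\min(1,5a)\le P\le1$, then*

$$W\ge(1-P)\,W_{\rm del}+P\,W_{\rm kept}.\tag{8}$$

Summing over $n$ produces the factor $\Theta_a=\sum_ka^{k^2}\cos2\pi kt$. In the system without the pin,

$$1-\frac W{W_{\rm del}}=\frac1{\langle\Theta_a\rangle_0}\sum_{k\ne0}a^{k^2}\big[\langle\cos2\pi kt\rangle_0-\langle\cos2\pi kt\rangle_\theta\big].\tag{9}$$

By (A), every bracket is non-negative and $\langle\Theta_a\rangle_0\ge1$. For $a\le\frac12$ and $k\ne0$ we have $a^{k^2}\le2a\,2^{-k^2}$, and also $\Theta_{1/2}<\frac52$. Thus (9) is at most $5a(1-W_{\rm kept}/W_{\rm del})$. Since $W_{\rm kept}\le W_{\rm del}$, this proves (8) when $5a<1$. Otherwise $P=1$, and (8) follows from (B).

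Applying (C) to several pins in turn, we may keep each of them independently with probability $P$ and delete the rest.

*Composite Vortices.* We now prove (4) and the lower bound in (5). Tile $A$, up to a boundary strip, by blocks of $L\times L$ sites with $L=\lceil1/m\rceil$. Drop every term of (1) that is not internal to a block. In each block, lower the last term to $m^2L^2(\bar h_f+\bar h_b+\theta)^2$, where the bar denotes the block average. Identify block configurations that differ by opposite integer shifts of the two species. By (B), $W$ is at most the product of the block ratios $W_B$.

Now apply Poisson summation within a block. The integral of $\bar h_f$ over one period, at fixed $\bar h_f+\bar h_b$, forces both species to have the same total vorticity $k$. The remaining integrals are Gaussian, and give

$$W_B=\frac{\sum_k\omega_k\cos2\pi k\theta}{\sum_k\omega_k},\qquad \omega_k=e^{-2\pi^2k^2/(mL)^2}\,Z_k^f\,Z_k^b .\tag{10}$$

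For either species, $Z_k$ is the sum of $w(v)=e^{-\|v\|_K^2/2}$ over integer vorticities $v$ of total charge $k$. Here $\|v\|_K^2=v\cdot Kv$ and $K=4\pi^2\beta G+2E/k_BT$, where $G$ is the inverse of the free-boundary Laplacian on functions of mean zero.

The inequality $W\le1$, applied to the lattice of neutral $v$, shows that $\sum_{v\ {\rm neutral}}w(v-u)\le Z_0$ for every real vector $u$. Hence $Z_k\le Z_0$. Writing $\xi(u)=u\cdot Kv$ and completing the square, we also get

$$\langle e^{\xi(u)}\rangle\le e^{\|u\|_K^2/2}\tag{11}$$

in the neutral ensemble.

Put $Y=Z_1/Z_0>0$. Keeping only $k=\pm1$ in $1-W_B$ yields

$$\sigma\ge L^{-2}(1-W_B)\ge c\,L^{-2}\,Y_fY_b\,\sin^2\pi\theta .\tag{12}$$

The constant $c$ is positive for every $m$. It is absolute for $m\le1$, since then $1\le mL\le2$. This proves (4), and it shows that $\mu_{\rm st}\ge c\,Y_fY_b$ at weak coupling.

It remains to bound $Y$ from below. We insert one vortex into the neutral gas and estimate how often the same configuration is counted. The splitting by distance used below is borrowed from the theory of Gaussian multiplicative chaos.$^{14}$

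Let $U$ be the central square of side $L/2$ in the block, and let $\delta_j$ be a unit charge at $j$. For $j,k\in U$, the method of images gives

$$K_{jk}=2x\ln\frac L{1+|j-k|}+O(1).\tag{13}$$

Multiply each term $w(v)$ of $Z_1$ by $1=\sum_{j\in U}w(v-\delta_j)/\sum_{k\in U}w(v-\delta_k)$, and shift $v$ by $\delta_j$. We obtain the identity

$$Y=\sum_{j\in U}e^{-K_{jj}/2}\Big\langle\frac{e^{-\xi(\delta_j)}}{S_j}\Big\rangle,\qquad S_j=\sum_{k\in U}e^{\xi(\delta_k-\delta_j)-\|\delta_k-\delta_j\|_K^2/2}.\tag{14}$$

Since $\langle\xi\rangle=0$, Jensen's inequality bounds the average in (14) from below by $e^{-\langle\ln S_j\rangle}$.

Fix $j$, and divide $U$ into the shells $r\le1+|k-j|<2r$ for $r=1,2,4,\dots\le L$. Let $\nu_r$ be a unit charge spread evenly over the sites of $U$ with $1+|k-j|<2r$. There are of order $r^2$ such sites. By (13), both $\nu_r\cdot K\nu_r$ and $\delta_k\cdot K\nu_r$, for any of these sites $k$, equal $2x\ln(L/r)+O(1)$. For $k$ in shell $r$, therefore,

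$$\|\delta_k-\nu_r\|_K^2=2x\ln r+O(1),\qquad \|\delta_k-\delta_j\|_K^2=4x\ln r+O(1).\tag{15}$$

The first estimate also holds for $k=j$.

Write $\delta_k-\delta_j=(\delta_k-\nu_r)+(\nu_r-\delta_j)$. Then $S_j\le e^\Xi S'$, where $\Xi=\max_r\xi(\nu_r-\delta_j)$ and $S'$ is the sum in (14) with $\xi(\delta_k-\nu_r)$ in place of $\xi(\delta_k-\delta_j)$. By (11) and (15),

$$\langle S'\rangle\le O(1)\sum_rr^2\,r^{x}\,r^{-2x}\le L^{(2-x)_++o(1)},\qquad \langle\Xi\rangle\le\frac1\tau\ln\sum_re^{\tau^2\|\nu_r-\delta_j\|_K^2/2}$$

for any $\tau>0$. The choice $\tau=(\ln L)^{-1/2}$ gives $\langle\Xi\rangle=o(\ln L)$. Since $\langle\ln S_j\rangle\le\langle\Xi\rangle+\ln\langle S'\rangle$, we conclude that

$$Y\ge L^2\,L^{-x}\,L^{-(2-x)_+-o(1)}=L^{-(x-2)_+-o(1)}.\tag{16}$$

As $L$ is of order $\lambda$, Eqs. (12) and (16) prove the lower bound in (5).

*Scales Below the Penetration Length.* The upper bound requires control of neutral vortex clusters of all sizes. As in the work of Fröhlich and Spencer and of Marchetti and Klein,$^{15}$ we proceed through a sequence of scales. Here each step is an application of (B) and (C), and no expansion is needed.

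Put $\epsilon_i=Mk_BT/(E_i+k_BT_i)$, where $M$ is a large absolute constant chosen below. If $x_i\le2+2\epsilon_i$ or $\epsilon_i>1$, we *freeze* species $i$ by passing to $h_i=n_i=0$. In both cases $\kappa_i\le C\epsilon_i$, because $\epsilon_i>1$ implies $x_i<2M$. A frozen species may thus be left out of the exponent in the upper bound. Each remaining species is treated in turn as follows, and we drop its index.

Call a field *wired to the set $\omega$ at scale $\ell$* if two conditions hold. It is an integer constant on each square $B(u,\ell)$ with $u\in\omega$, and it vanishes within distance $2\ell$ of the exterior of $\Lambda$. Elsewhere it is real and unconstrained. Say that a random set has *density at most $\rho$* if any $N$ given distinct sites all belong to it with probability at most $\rho^N$.

We first pass to a sparse wired system. Let $g$ be a real field that vanishes within $2\ell_0$ of the exterior, and let $Sg$ be its running average over squares of radius $\ell_0$. Fourier transformation shows that

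$$\|\nabla Sg\|\le\|\nabla g\|,\qquad \|\Delta Sg\|^2\le2\ell_0^{-2}\|\nabla g\|^2,\qquad \|Sg-g\|\le C\ell_0\|\nabla g\| .$$

Given $g$ and $n$, put $d=n-Sg$ and assign $h=Sg+\gamma d$, with $\gamma=\beta/(\beta+10s)$. Summation by parts and the bound $\|\nabla d\|^2\le8\|d\|^2$ give

$$\|\nabla h\|^2\le(1+2\ell_0^{-2})\|\nabla g\|^2+9\gamma^2\|d\|^2 .\tag{17}$$

The mass term of (1) is at most twice its value at $g$, plus $2m^2\|h-g\|^2$. For small $m$, this last term is absorbed by changing 2 to 3 and 9 to 10 in (17). The total coefficient of $\|d\|^2$ is then $10\gamma^2/\beta+(1-\gamma)^2/s=(s+\beta/10)^{-1}$.

We have thus passed to a real field $g$ with one pin per site, with $\beta$ divided by $1+3\ell_0^{-2}$ and $m^2$ doubled. By (C), we keep each pin independently with probability

$$\rho_0=5\exp\big(-E/k_BT-\pi x/5\big).\tag{18}$$

Call the kept set $\omega_0$. A field wired to $\omega_0$ at scale $\ell_0$ makes all the kept pin terms vanish, so by (B) we may pass to the wired system.

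We next describe a *blocking step*, from a set $\omega$ at scale $\ell$ to a subset $\omega'$ at scale $L=R\ell$, with $R$ large. Consider the points of $\omega$ farther than $L$ from the exterior. Call such a point *isolated* if no other point of $\omega$ lies within $L/4$ of it, and *crowded* otherwise. The boxes $B=B(u,\lfloor L/10\rfloor)$ about the isolated points are disjoint, and they avoid all other constraints.

Take a field $g$ that is wired at the non-isolated points only, and an integer $n_u$ for each isolated point. In $B$, let $H$ be the harmonic extension of $g$ from $\partial B$. Then $t_u=H(u)$ is a weighted average of $g$ over $\partial B$. We need two auxiliary functions:

- The cutoff $\chi_u$ equals 1 on $B(u,\ell)$, vanishes outside $B(u,2\ell)$, and has slope at most $1/\ell$.
- The equilibrium potential $e$ equals 1 on $B(u,\ell)$ and 0 on $\partial B$. Its energy is the capacity of the annulus, so $\|\nabla e\|^2\le2\pi/\ln(R/C_0)$ for an absolute constant $C_0\ge1$.

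Assign $h=g$ outside the boxes, and

$$h=H-\chi_u\,(H-t_u)+(n_u-t_u)\,e\tag{19}$$

inside. Then $h=n_u$ on $B(u,\ell)$, as required.

The interior estimate for harmonic functions gives $|\nabla H|\le C\|\nabla H\|_B/L$ near $B(u,2\ell)$. The second term of (19) therefore has energy at most $CR^{-2}\|\nabla H\|_B^2$. Moreover, $\nabla H$ is orthogonal to $\nabla(h-H)$, and $\|\nabla H\|_B\le\|\nabla g\|_B$. Using $(y+y')^2\le(1+R)y^2+(1+R^{-1})y'^2$ for the last two terms of (19), we find

$$\|\nabla h\|_B^2\le\Big(1+\frac CR\Big)\Big[\|\nabla g\|_B^2+\frac{2\pi\,(n_u-t_u)^2}{\ln(R/C_0)}\Big].\tag{20}$$

The mass term is again handled by doubling $m^2$. By the Poincaré inequality, the remainder $2m^2\|h-g\|^2$ is at most $Cm^2L^2\sum_B(\|\nabla h\|_B^2+\|\nabla g\|_B^2)$. This only changes the constant $C$ in (20), provided that $\beta m^2L^2R\le1$.

We have now passed to a system with $\beta'=\beta/(1+C/R)$ everywhere, in which each isolated point has become a pin of activity $(C_0/R)^{\pi\beta'}$. By (C), we keep each of these pins independently with any probability $P\ge5(C_0/R)^{\pi\beta'}$.

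Let $\omega'$ consist of the kept points, together with a maximal set of crowded points whose mutual distances exceed $L/2$. A field wired to $\omega'$ at scale $L$ makes all the kept pin terms vanish. It also satisfies all the remaining old constraints. Indeed, every crowded point lies within $L/2$ of $\omega'$, and the squares of points near the exterior lie in the new boundary layer. So we may pass to this wired system, which completes the step.

Each crowded point of $\omega'$ has a partner in $\omega$ within distance $L/4$. These partners are distinct from one another and from the points of $\omega'$. Suppose $\omega$ has density at most $\rho$. A union bound over which of $N$ given points were isolated, and over the partners of the others, shows that $\omega'$ has density at most

$$\rho'=\rho\,(P+L^2\rho).\tag{21}$$

We iterate this step with

$$R_k=2^kR_0,\qquad \ell_{k+1}=R_k\ell_k,\qquad \ell_0=R_0=\lceil xe^{C_1/\epsilon}\rceil,$$

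where $C_1$ is a large absolute constant. Since $\ln\ell_k$ grows as $k^2$, both $R_k$ and any fixed constant raised to the power $k$ are $\ell_k^{o(1)}$. The total loss in $\pi\beta$ is at most $Cx/R_0\le\epsilon$. We may therefore take $P_k=5(C_0/R_k)^{x-\epsilon}$, where $x-\epsilon>2+\epsilon$.

In terms of $y_k=\rho_k\ell_k^2$, Eq. (21) reads $y_{k+1}=y_k(R_k^2P_k+R_k^4y_k)$. If $y_k\le R_k^{-5}$, then for large $C_1$

$$\frac{y_{k+1}}{y_k}\le5C_0^3R_k^{-\epsilon}+R_k^{-1}\le R_k^{-\epsilon/2}\le\frac1{32},\tag{22}$$

and hence $y_{k+1}\le R_{k+1}^{-5}$.

The induction starts if $\rho_0\le R_0^{-7}$. By (18), $\rho_0=5e^{-M/\epsilon}e^{-(\pi/5-1/2)x}$, while $R_0^7\le(2x)^7e^{7C_1/\epsilon}$. Since $\pi/5>\frac12$ and $\epsilon\le1$, a large absolute $M$ ensures this.

By (22), $y_k\le(\ell_0/\ell_k)^{\epsilon/2}$. Hence $R_k^2y_k\le P_k$ for all large $k$, and from then on $\rho_{k+1}\le2P_k\rho_k$. It follows that $\rho_k\le\ell_k^{-(x-\epsilon)+o(1)}$.

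We stop at the last scale below $\lambda^{1-\eta}$, where $\eta>0$ is fixed so that $(1-\eta)(x-\epsilon)>x-2\epsilon$. The doublings multiply $m^2$ by only $\lambda^{o(1)}$, so the proviso $\beta m^2L^2R\le1$ holds throughout for large $\lambda$. Finally, we enlarge all wired squares to the common radius $\ell=\lceil\lambda\rceil$, as (B) allows.

The outcome is that $W$ is at least the average ratio of a system in which each unfrozen $h_i$ is wired to a random set $\omega_i$ at scale $\ell$. The sets are independent. Their densities are at most $\rho_i$, and the new couplings are $\beta_i'$ and $m'$, where

$$\rho_i=\lambda^{-x_i+2\epsilon_i},\qquad \pi\beta_i'>2,\qquad m'^2\ell^2=\lambda^{o(1)}.\tag{23}$$

*Scales Beyond the Penetration Length.* If both species are frozen, then $W\ge e^{-m^2\theta^2|A|/2}$, and so $\mu_{\rm st}\le1$.

Suppose next that only one is frozen, say $b$. For a set of points, let $\chi$ be the maximum of their cutoffs $\chi_u$, and put $\tau=1_A(1-\chi)$. If $N$ of the points lie within $2\ell$ of $A$, then

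$$\|\nabla\tau\|^2\le C(N+|\partial A|),\qquad m'^2\|1_A-\tau\|^2\le\lambda^{o(1)}N .\tag{24}$$

Take all the points of $\omega_f$ and assign $h_f=-\theta\tau$. This passes to a system with no variables, at cost $\lambda^{o(1)}(N+|\partial A|)$. Jensen's inequality then gives $\sigma\le\theta^2\lambda^{o(1)}\rho_f$, which is the upper bound in (5).

Suppose now that neither species is frozen. By symmetry we may assume $\rho_f\le\rho_b$. Let $\omega$ be the union of $\omega_f$ and $\omega_b$, with each point carrying its species as a label. *Mark* those $f$ points whose squares lie in $A$ and that have no other point of $\omega$ within $4\ell$.

We pass to a single field $h$ with energy $\|\nabla h\|^2/\bar\beta$ and no mass term. It is wired to $\omega$, except that on the marked squares it is $h+\theta$ that must be an integer. The assignment is

$$h_b=h,\qquad h_f=-h-\theta\tau ,\tag{25}$$

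where $\tau$ is built from the unmarked $f$ points. All the constraints on $h_f$ and $h_b$ are then met. We use

$$\|\nabla h_f\|^2\le(1+\delta)\|\nabla h\|^2+(1+\delta^{-1})\theta^2\|\nabla\tau\|^2,$$

so that $\bar\beta^{-1}=(1+\delta)/\beta_f'+1/\beta_b'$. By (23), a small fixed $\delta$ gives

$$\pi\bar\beta>1 .\tag{26}$$

By (24), the expected cost per unit area is at most $\lambda^{2+o(1)}\rho_f\rho_b$, apart from a perimeter term. The reason is that an $f$ point deep inside $A$ is unmarked only if it has a neighbor within $4\ell$.

We now restart the blocking at $\ell_0=\lceil\lambda\rceil$. We use a new fixed $R_0$, so large that (26) survives all later losses and that $P_k=5C_0/R_k\le1$. By (26), this $P_k$ is an admissible probability. Step $k$ has two parts.

1. Remove the mark from each marked point that has another point within $4\ell_{k+1}$. To do this, assign $h_{\rm old}=h_{\rm new}-\theta\sum_u\chi_u$, summed over these points. The supports of these cutoffs are disjoint and miss all the other squares, since marked points have no neighbors within $4\ell_k$. This divides $\bar\beta$ by $1+R_k^{-1}$ and costs at most $CR_k$ per point.

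2. Apply the blocking step. All the points still marked are isolated. For them we replace $n_u$ by $n_u-\theta$ in (19) and (20), which (C) allows. Those that are kept stay marked, and they have no neighbors within $4\ell_{k+1}$.

The argument for (21) applies to labeled points, with one factor $\rho^i_k$ for each point of species $i$. It gives $\rho_{k+1}^i=\rho_k^i[P_k+\ell_{k+1}^2(\rho_k^f+\rho_k^b)]$. We may therefore use the density bounds

$$\rho_k^i=(10C_0)^k\,\rho_i\,\ell_0/\ell_k\tag{27}$$

up to and including the first index $k_*$ at which $2\ell_{k+1}^2\rho_k^b>P_k$. At that index we remove all remaining marks, as in part 1. The resulting system does not depend on $\theta$, so its ratio is 1.

This stopping index has $\ell_{k_*}\le\lambda^{O(1)}$. Hence $k_*$, $R_{k_*}$ and $(10C_0)^{k_*}$ are all $\lambda^{o(1)}$. At a step $k<k_*$, the expected number of marks removed per unit area is at most

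$$C\,\ell_{k+1}^2\,\rho_k^f\rho_k^b=\lambda^{2+o(1)}\rho_f\rho_b ,\tag{28}$$

because the powers of $\ell_k$ cancel by (27). At the last step this number is at most $\rho^f_{k_*}<2\ell_{k_*+1}^2\rho^f_{k_*}\rho^b_{k_*}/P_{k_*}$, which obeys the same estimate.

Summing the costs and applying Jensen's inequality, we obtain $\sigma\le\theta^2\lambda^{2+o(1)}\rho_f\rho_b$. By (2) and (23),

$$\mu_{\rm st}\le\lambda^{-(x_f-2)-(x_b-2)+2\epsilon_f+2\epsilon_b+o(1)} .\tag{29}$$

This completes the proof of (5).

*Confinement.* By (4), the Wilson loop of a spinon or holon obeys an area law at every temperature, including the superconducting phase. The perimeter law of Refs. 3 and 4 therefore does not hold, and $\mu_{\rm st}$ cannot jump from zero at $T_c$. This does not conflict with the superconducting transition itself, since the composite vortices responsible carry no electronic vorticity.

Both bounds also apply to a single species, on deleting the other field. Call the resulting permeabilities $\mu^{(f)}$ and $\mu^{(b)}$. Up to the error in the exponent shown in (5),

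$$\mu_{\rm st}\simeq\mu^{(f)}\mu^{(b)}\simeq\begin{cases}1,&T\ge\max(T_f,T_b),\\[2pt] \lambda^{-2[\max(T_f,T_b)/T-1]},&\min(T_f,T_b)\le T<\max(T_f,T_b),\\[2pt] \lambda^{-2[(T_f+T_b)/T-2]},&T<\min(T_f,T_b).\end{cases}\tag{30}$$

The middle line confirms the spin-gap exponent of Ref. 4. The last line differs from that work in two ways.

First, the additive rule would give the exponent $\max(\kappa_f,\kappa_b)$ instead of $\kappa_f+\kappa_b$. For dilute vortices, gauge fluctuations are thus suppressed by a higher power of $\lambda$ than that rule allows, once $T$ is below both $T_f$ and $T_b$.

Second, at $T=(T_f^{-1}+T_b^{-1})^{-1}$ the exponent is $2(\beta_c-2)$ rather than $2(\beta_c-1)$. At optimum doping, $T_f=T_b$, this gives $\lambda^{-4}$ rather than $\lambda^{-6}$. The extra factor $\lambda^2$ counts the relative positions of the two cores of a composite vortex, which need only lie within a penetration length of each other. The lower bound in (5) requires no core energy, so the earlier formula is too small by at least $\lambda^{2-o(1)}$ in the very model for which it was proposed.

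In conclusion, spin and charge are linearly confined at all temperatures in the AH$^2$ model, and the permeabilities of the two species multiply. In the dilute limit the exponent has kinks at $T_f$ and $T_b$, and none at $T_c$.

The two bounds in (5) coincide only as $\varepsilon\to0$. For small core energies and $T$ below but comparable to $T_i$, we expect (30) to hold with renormalized stiffnesses, such as those now available for the one-component height model.$^{16}$ We have not proved this. Our results concern the static Villain model, and do not address the quantum dynamics of the gauge field.
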